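# Twisted and cocycle deformations of quantum groups: a proof by one formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** García and Gavarini proved that deforming the coproduct of a quantized enveloping algebra by a rational toral twist, and deforming its product by a rational toral 2-cocycle, lead to isomorphic Hopf algebras. We give a short proof. The isomorphism is written down on all elements at once: it multiplies a bihomogeneous element by one group-like element on each side. Multiplicativity and comultiplicativity each reduce to one cancellation, and bijectivity is read off from the degrees. The argument applies to every symmetrisable Cartan matrix.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Quantum groups and their comultiplication twistings. 4. Multiparameter quantum groups as multiplication twistings. 5. Twisted QUEA's vs. multiparameter QUEA's.

## 1. Introduction

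There are two classical ways of adding parameters to the quantized universal enveloping algebra (QUEA) of Drinfeld and Jimbo. Following Reshetikhin [Re], one can conjugate the coproduct by a twist built from the Cartan subalgebra. This is a *comultiplication twisting*, and its outcome is a *twisted QUEA* (TwQUEA). Alternatively, one can deform the product by a 2-cocycle of the torus [AST, HLT, HPR]. This is a *multiplication twisting*, and its outcome is a *multiparameter QUEA* (MpQUEA).

The main theorem of García and Gavarini [GG1, Theorem 5.3.1] says that the two procedures agree for quantum doubles with rational parameters. Their proof defines a map on generators and verifies the defining relations. It then does the same for the inverse map, which requires a presentation of the TwQUEA. Further computations identify the MpQUEA with a cocycle deformation and handle the quotient with a single torus. The later formal version [GG2, Theorem 5.1.4] also proceeds by a change of generators and of presentation.

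We use instead a bigrading $U=\bigoplus U_{l,r}$ of the one-parameter double. The twist supplies two families of group-like elements $g_\lambda$ and $h_\lambda$, and we set

$$\Theta(x):=g_l^{-1}\,x\,h_r\qquad (x\in U_{l,r}).$$

This map turns the cocycle-deformed product into the old product, and the old coproduct into the twisted one. It is bijective because it permutes the homogeneous components. So no relation is checked in the TwQUEA, and we need neither a presentation of it nor an inverse map. The versions for Borel subalgebras and for a single torus follow by restriction and by passing to a quotient. The assumption in [GG1] that the Cartan matrix has finite type becomes unnecessary.

Several ingredients come from earlier work. Bigraded Hopf algebras and their twistings are due to [AST] and [HLT, §2.1]. Proposition 4.1.1 is known [HPR, Theorem 28], [GG1, Theorem 4.2.4], and we prove it by the usual rescaling of words. The values of $\Theta$ on generators are the twisted generators of [GG1]. That a twisted product can be undone by multiplying with invertible elements is familiar for adjoint module algebras [GM, KM]. Closest to our method are the work of Martin and Tsymbaliuk [MT, §5], who realize bicharacter twists of quantum groups as subalgebras of extensions of one-parameter ones, and that of Habbestad and Neshveyev [HN, §2], who compare Hopf structures by multiplying a bihomogeneous element by its left degree. To our knowledge, the two-sided map $\Theta$ and its use for this theorem are new.

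Section 2 fixes the combinatorial data and recalls multiplication twistings. Section 3 defines the quantum groups and the twisted coproduct. Section 4 identifies MpQUEA's with multiplication twistings. Section 5 studies $\Theta$ and deduces the main theorem. No result of [GG1] is used in the proofs.

## 2. Preliminaries

This section contains notation and one standard construction.

### 2.1. Combinatorial data

**2.1.1. Root data.** Let $\Bbbk$ be a field of characteristic zero and $q$ an indeterminate. We work over $\mathbb F:=\bigcup_{m\ge1}\Bbbk(q^{1/m})$.

Let $A=(a_{ij})_{i,j\in I}$, with $I=\{1,\dots,n\}$, be a generalized Cartan matrix, symmetrised by $D=\operatorname{diag}(d_i)$. Put $q_i:=q^{d_i}$. Let $Q=\bigoplus_i\mathbb Z\alpha_i$ be the root lattice, and give $V:=\mathbb QQ$ the symmetric form $(\alpha_i,\alpha_j)=d_ia_{ij}$. For $\gamma=(\mu,\nu)\in V\oplus V$ we write

$$\bar\gamma:=\mu+\nu,\qquad |\gamma|:=\mu-\nu .$$

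**2.1.2. Root twisting.** A matrix $\Psi=(\psi_{ij})\in M_n(\mathbb Q)$ defines two endomorphisms $\psi_\pm$ of $V$ and a bilinear form $\beta$ on $V$:

$$\psi_+\alpha_\ell:=\sum_{i,j}\psi_{ij}a_{j\ell}d_i^{-1}\alpha_i,\qquad 
\psi_-\alpha_\ell:=\sum_{i,j}\psi_{ji}a_{j\ell}d_i^{-1}\alpha_i,\qquad 
\beta(\alpha_k,\alpha_\ell):=(A^T\Psi A)_{k\ell}.$$

Since $(d_i^{-1}\alpha_i,\alpha_k)=a_{ik}$, we have

$$\beta(\lambda,\mu)=(\lambda,\psi_+\mu)=(\psi_-\lambda,\mu).\tag{2.1}$$

If $\Psi$ is antisymmetric, then so is $\beta$, and $\psi_-=-\psi_+$.

**2.1.3. Multiparameters.** An antisymmetric bilinear form $\omega:V\times V\to\mathbb Q$ defines a rational multiparameter $\mathbf q=(q_{ij})$ by

$$q_{ij}:=q^{(\alpha_i,\alpha_j)+\omega(\alpha_i,\alpha_j)}.\tag{2.2}$$

The multiparameter *associated with* $\Psi$ is the one given by

$$\omega_\Psi(\lambda,\mu):=\beta(\mu,\lambda)-\beta(\lambda,\mu).$$

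Its matrix of exponents is $DA+A^T(\Psi^T-\Psi)A$. When $A$ is invertible, for instance of finite type, each $\omega$ equals $\omega_\Psi$ for exactly one antisymmetric $\Psi$.

**Remark 2.1.4.** Formula (5.1) of [GG1] has an extra factor $d_\Psi^{-1}$ in front of $DA$. The proof of the main theorem there uses the exponents above, without that factor. They are the only possible ones: conjugating the prescribed image of $E_j$ by the prescribed image of $K_{\alpha_i}$ produces exactly the scalar (2.2).

### 2.2. Multiplication twistings

A Hopf algebra $H$ is *bigraded* if it has an algebra grading $H=\bigoplus_{l,r\in V}H_{l,r}$ such that

$$\Delta(H_{l,r})\subseteq\sum_{m\in V}H_{l,m}\otimes H_{m,r},\qquad \epsilon(H_{l,r})=0\ \text{ for } l\ne r.\tag{2.3}$$

Elements of $H_{l,r}$ are said to have *weight* $l-r$.

The map $x\mapsto\epsilon(x)[l]$, for $x\in H_{l,r}$, is a Hopf algebra map from $H$ to the group algebra $\mathbb F[V]$. A bicharacter $\sigma:V\times V\to\mathbb F^\times$ pulls back along it to a Hopf 2-cocycle on $H$. These pull-backs are the *toral* 2-cocycles. By [Do], the coalgebra $H$ with the product $\sigma*m*\sigma^{-1}$ is again a Hopf algebra, denoted $H_\sigma$. By (2.3), its product is

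$$x\cdot_\sigma y=\frac{\sigma(l,l')}{\sigma(r,r')}\,xy\qquad(x\in H_{l,r},\ y\in H_{l',r'}).\tag{2.4}$$

A bialgebra map between Hopf algebras commutes with the antipodes, so we never need to consider antipodes.

## 3. Quantum groups and their comultiplication twistings

We recall the algebras of [GG1], using one presentation for the one-parameter and multiparameter cases.

### 3.1. The quantum doubles

**Definition 3.1.1.** Let $\omega$ and $\mathbf q$ be as in §2.1.3, and let $\Gamma$ be a subgroup of $V\oplus V$ containing $Q\oplus Q$. The algebra $U_{\omega,\Gamma}$ has generators $E_i,F_i$ $(i\in I)$ and $K_\gamma$ $(\gamma\in\Gamma)$. We abbreviate $K_\mu:=K_{(\mu,0)}$ and $L_\mu:=K_{(0,-\mu)}$. The relations are:

(a) $K_0=1$ and $K_\gamma K_\delta=K_{\gamma+\delta}$.

(b) $K_\gamma E_j=q^{c}E_jK_\gamma$ and $K_\gamma F_j=q^{-c}F_jK_\gamma$, where $c=(\bar\gamma,\alpha_j)+\omega(|\gamma|,\alpha_j)$.

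(c) $E_iF_j-F_jE_i=\delta_{ij}\,q_{ii}\,(K_{\alpha_i}-L_{\alpha_i})/(q_{ii}-1)$.

(d) For $i\neq j$, with $N=1-a_{ij}$ and $c_k=(-1)^k\binom Nk_{q_{ii}}q_{ii}^{k(k-1)/2}$,

$$\sum_{k=0}^Nc_k\,q_{ij}^k\,E_i^{N-k}E_jE_i^k=0,\qquad \sum_{k=0}^Nc_k\,q_{ij}^k\,F_i^kF_jF_i^{N-k}=0.$$

It is a Hopf algebra in which each $K_\gamma$ is group-like, $\epsilon(E_i)=\epsilon(F_i)=0$, and

$$\Delta(E_i)=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad \Delta(F_i)=F_i\otimes L_{\alpha_i}+1\otimes F_i .$$

**3.1.2. Special cases.** Let $M_\pm\subseteq V$ be lattices containing $Q$, and put $M_\bullet:=M_+\times M_-$. Then $U_{\omega,M_\bullet}$ is the MpQUEA $U_{\mathbf q,M_\bullet}(\mathfrak g_D)$ of [GG1, §§4.1, 4.3]. Roots of the $q_{ij}$ are taken to be rational powers of $q$.

For $\omega=0$ we write $U_\Gamma:=U_{0,\Gamma}$ and $e_i:=q_i^{-1}E_i$. In terms of $e_i,F_i,K_\gamma$, the relations become those of the Jimbo–Lusztig double in [GG1, §3.3]. Indeed, (c) acquires the denominator $q_i-q_i^{-1}$, and $c_kq_{ij}^k=(-1)^k\left[{N\atop k}\right]_{q_i}$. Thus our $e_i$ is the generator called $E_i$ there. Finally, we set $U:=U_{V\oplus V}$.

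**3.1.3. The bigrading.** Put

$$\deg E_i:=(\alpha_i,0),\qquad \deg F_i:=(0,\alpha_i),\qquad \deg K_\gamma:=(|\gamma|,|\gamma|).$$

Relations (a)–(d) are homogeneous. Conditions (2.3) hold on generators, hence on their products. So $U_{\omega,\Gamma}$ is bigraded. In the one-parameter algebra $U_\Gamma$, relation (b) gives

$$K_\gamma\,x=q^{(\bar\gamma,\lambda)}\,x\,K_\gamma\qquad(x\text{ of weight }\lambda).\tag{3.1}$$

The following standard fact lets us regard each $U_\Gamma$ as a bigraded Hopf subalgebra of $U$.

**Lemma 3.1.4.** *The natural map $U_\Gamma\to U$ is injective.*

*Proof.* Let $W:=\mathbb F[V\oplus V]\otimes_{\mathbb F[\Gamma]}U_\Gamma$. An element $x\in U_\Gamma$ of weight $\lambda$ acts on $W$ by

$$x\,(K_\delta\otimes u):=q^{-(\bar\delta,\lambda)}K_\delta\otimes xu .$$

By (3.1) this is well defined, and it makes $W$ a $U_\Gamma$-module. Left multiplication by the $K_\delta$, for $\delta\in V\oplus V$, extends the action of $\Gamma$ and satisfies (a) and (b). Hence $W$ is a $U$-module.

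Now $x(1\otimes1)=1\otimes x$. This is nonzero for $x\neq0$, because $\mathbb F[V\oplus V]$ has an $\mathbb F[\Gamma]$-basis containing $1$. ∎

### 3.2. Comultiplication twistings (TwQUEA's)

**3.2.1. The twisted coproduct.** Fix $\Psi\in M_n(\mathbb Q)$. For $\lambda\in V$, consider the group-like elements

$$g_\lambda:=K_{(0,\psi_-\lambda)},\qquad h_\lambda:=K_{(\psi_+\lambda,0)}$$

of $U$. They have weight zero, and $g_{\lambda+\mu}=g_\lambda g_\mu$, $h_{\lambda+\mu}=h_\lambda h_\mu$. By (2.1) and (3.1),

$$g_\lambda\,x=q^{\beta(\lambda,\nu)}\,x\,g_\lambda,\qquad h_\lambda\,x=q^{\beta(\nu,\lambda)}\,x\,h_\lambda\qquad(x\text{ of weight }\nu).\tag{3.2}$$

In the formal quantum double one has $q=e^\hbar$, $K_{(\alpha_i,0)}=e^{\hbar d_iH_i^+}$ and $K_{(0,\alpha_i)}=e^{\hbar d_iH_i^-}$. The twist attached to $\Psi$ is

$$\mathcal F=\exp\Big(\hbar\sum_{i,j}\psi_{ij}H_i^+\otimes H_j^-\Big).$$

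Let $x,y$ have weights $\lambda,\mu$. Moving $\mathcal F$ past $x\otimes y$ shifts $H_i^+$ by $(\lambda,\alpha_i)/d_i$ and $H_j^-$ by $(\mu,\alpha_j)/d_j$. Therefore $\mathcal F(x\otimes y)\mathcal F^{-1}=q^{\beta(\lambda,\mu)}\,xh_\mu\otimes yg_\lambda$. By (3.2), conjugation by $\mathcal F$ is thus the operator

$$J(x\otimes y):=x\,h_\mu\otimes g_\lambda\,y.\tag{3.3}$$

We let $U^\Psi$ be the algebra $U$ with its old counit and with the coproduct $\Delta^\Psi:=J\circ\Delta$. Only formula (3.3) will be used below. On generators it gives the formulas of [GG1, §3.4]: each $K_\gamma$ remains group-like, and

$$\Delta^\Psi(e_i)=e_i\otimes g_{\alpha_i}+K_{\alpha_i}h_{\alpha_i}\otimes e_i,\qquad 
\Delta^\Psi(F_i)=F_i\otimes g_{\alpha_i}^{-1}L_{\alpha_i}+h_{\alpha_i}^{-1}\otimes F_i.$$

**3.2.2. Twisted generators.** Put

$$E_i^\Psi:=g_{\alpha_i}^{-1}e_i,\qquad F_i^\Psi:=h_{\alpha_i}F_i,\qquad \tau(\gamma):=\gamma+\big(\psi_+|\gamma|,\,-\psi_-|\gamma|\big).$$

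In particular we have the vectors

$$\varpi^+(\mu):=\tau(\mu,0)=(\mu+\psi_+\mu,\,-\psi_-\mu),\qquad 
\varpi^-(\mu):=\tau(0,\mu)=(-\psi_+\mu,\,\mu+\psi_-\mu).$$

As $\mu$ runs through a basis of $M_\pm$, the $\varpi^\pm(\mu)$ are the vectors $\varpi_i^\pm$ of [GG1]. Together they span $M_*^\Psi:=\tau(M_\bullet)$.

**Definition 3.2.3.** The TwQUEA $\hat U^\Psi_{q,M_*^\Psi}(\mathfrak g_D)$ is the subalgebra of $U^\Psi$ generated by the $E_i^\Psi$, the $F_i^\Psi$ and the $K_\delta$ with $\delta\in M_*^\Psi$. Its coproduct is the restriction of $\Delta^\Psi$.

## 4. Multiparameter quantum groups as multiplication twistings

This section contains the only comparison of presentations that we need.

### 4.1. Rescaling words

**Proposition 4.1.1.** *Let $\sigma$ be any bicharacter of $V$ such that*

$$\sigma(\lambda,\mu)\,\sigma(\mu,\lambda)^{-1}=q^{\omega(\lambda,\mu)}\qquad(\lambda,\mu\in V).\tag{4.1}$$

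*Then there is a Hopf algebra isomorphism $\iota_\sigma:U_{\omega,\Gamma}\to(U_\Gamma)_\sigma$ sending each generator to the generator of the same name.*

*Proof.* Let $T$ be the free algebra on the generators, bigraded as in §3.1.3. Let $T_\sigma$ be $T$ with the product (2.4), and let $t:T\to T_\sigma$ be the algebra map fixing the generators. It multiplies a word whose letters have degrees $(l_1,r_1),(l_2,r_2),\dots$ by the nonzero scalar

$$\prod_{s<s'}\sigma(l_s,l_{s'})\,\sigma(r_s,r_{s'})^{-1}.$$

So $t$ is bijective. We check that it sends each relator of $U_{\omega,\Gamma}$ to a nonzero multiple of the corresponding relator of $U_\Gamma$.

*Relations (a) and (c).* These do not depend on $\omega$, and $t$ fixes every word occurring in them.

*Relations (b).* The words $K_\gamma E_j$ and $E_jK_\gamma$ are multiplied by $\sigma(|\gamma|,\alpha_j)$ and $\sigma(\alpha_j,|\gamma|)$ respectively. By (4.1), the ratio of these scalars cancels the term $\omega(|\gamma|,\alpha_j)$ in $c$. For $F_j$, all the scalars are inverted.

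*Relations (d).* Put $\sigma_{ij}:=\sigma(\alpha_i,\alpha_j)$, so that $q_{ij}=q^{d_ia_{ij}}\sigma_{ij}\sigma_{ji}^{-1}$. Then

$$\begin{aligned}
t\big(q_{ij}^k\,E_i^{N-k}E_jE_i^k\big)&=\sigma_{ii}^{N(N-1)/2}\,\sigma_{ij}^{N}\cdot q^{kd_ia_{ij}}\,E_i^{N-k}E_jE_i^k,\\
t\big(q_{ij}^k\,F_i^kF_jF_i^{N-k}\big)&=\sigma_{ii}^{-N(N-1)/2}\,\sigma_{ji}^{-N}\cdot q^{kd_ia_{ij}}\,F_i^kF_jF_i^{N-k}.
\end{aligned}$$

The prefactors do not depend on $k$, and the $c_k$ do not depend on $\omega$.

Homogeneous elements generate the same ideal in $T$ and in $T_\sigma$. Hence $t$ induces an algebra isomorphism $U_{\omega,\Gamma}\to(U_\Gamma)_\sigma$. It preserves coproduct and counit, because it does so on generators. ∎

## 5. Twisted QUEA's vs. multiparameter QUEA's

We first compare the two twistings of $U$ directly. The main theorem and its variants then follow.

### 5.1. The comparison map

For $\Psi\in M_n(\mathbb Q)$, put $\sigma_\Psi(\lambda,\mu):=q^{\beta(\mu,\lambda)}$. This bicharacter satisfies (4.1) with $\omega=\omega_\Psi$.

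**Theorem 5.1.1.** *The linear map*

$$\Theta:U_{\sigma_\Psi}\longrightarrow U^\Psi,\qquad \Theta(x):=g_l^{-1}\,x\,h_r\quad(x\in U_{l,r}),$$

*is a morphism of Hopf algebras. It is bijective if $\mathrm{id}+\psi_++\psi_-$ is invertible, and in particular if $\Psi$ is antisymmetric.*

*Proof.* Clearly $\Theta(1)=1$ and $\epsilon\circ\Theta=\epsilon$. Let $x\in U_{l,r}$ and $y\in U_{l',r'}$.

*Product.* Use (3.2) to move $g_{l'}^{-1}$ to the left of $x$, and $h_r$ to the right of $y$:

$$\Theta(x)\Theta(y)=g_l^{-1}x\,h_r\,g_{l'}^{-1}\,y\,h_{r'}
=q^{\beta(l',\,l-r)+\beta(l'-r',\,r)}\;g_{l+l'}^{-1}\,xy\,h_{r+r'} .$$

The exponent equals $\beta(l',l)-\beta(r',r)$. By (2.4), the right-hand side is $\Theta(x\cdot_{\sigma_\Psi}y)$.

*Coproduct.* Write $\Delta(x)$ as a sum of terms $x'\otimes x''\in U_{l,m}\otimes U_{m,r}$. The two factors have weights $l-m$ and $m-r$. So (3.3) gives

$$J\big(g_l^{-1}x'h_r\otimes g_l^{-1}x''h_r\big)
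=g_l^{-1}x'\,h_rh_{m-r}\otimes g_{l-m}g_l^{-1}\,x''h_r
=\Theta(x')\otimes\Theta(x'').$$

Summing over the terms gives $\Delta^\Psi(\Theta(x))=(\Theta\otimes\Theta)(\Delta(x))$.

*Bijectivity.* The units $g_l^{-1}$ and $h_r$ have degrees $(\psi_-l,\psi_-l)$ and $(\psi_+r,\psi_+r)$. Hence $\Theta$ maps $U_{l,r}$ bijectively onto $U_{l+s,\,r+s}$, where $s=\psi_-l+\psi_+r$. The linear map $(l,r)\mapsto(l+s,r+s)$ preserves $l-r$, and acts on the diagonal $l=r$ as $\mathrm{id}+\psi_++\psi_-$. If the latter is invertible, this map is bijective, and so is $\Theta$. ∎

### 5.2. The correspondence

We can now prove [GG1, Theorem 5.3.1], for any symmetrisable $A$.

**Theorem 5.2.1.** *Let $\Psi\in M_n(\mathbb Q)$ be antisymmetric, let $\mathbf q$ be the associated multiparameter, and let $M_\pm\subseteq V$ be any lattices containing $Q$. There is a Hopf algebra isomorphism*

$$\Phi:U_{\mathbf q,M_\bullet}(\mathfrak g_D)\ \xrightarrow{\ \cong\ }\ \hat U^\Psi_{q,M_*^\Psi}(\mathfrak g_D)$$

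*given, for $i\in I$, $\mu\in M_+$ and $\nu\in M_-$, by*

$$E_i\mapsto q_iE_i^\Psi,\qquad F_i\mapsto F_i^\Psi,\qquad K_\mu\mapsto K_{\varpi^+(\mu)},\qquad L_\nu\mapsto K_{-\varpi^-(\nu)}.$$

*Moreover, for every bicharacter $\sigma$ satisfying (4.1) with $\omega=\omega_\Psi$, the same formulas give a Hopf algebra isomorphism*

$$(U_{M_\bullet})_\sigma\ \cong\ \hat U^\Psi_{q,M_*^\Psi}(\mathfrak g_D).$$

The last assertion covers both cocycles attached to $\Psi$ in [GG1, §5.1], namely $\sigma(\alpha_i,\alpha_j)=q^{-(DA+A^T\Psi A)_{ij}}$ and $\sigma(\alpha_i,\alpha_j)=q^{-(A^T\Psi A)_{ij}}$.

*Proof.* Let $\Phi$ be the composite

$$U_{\mathbf q,M_\bullet}(\mathfrak g_D)\xrightarrow{\ \iota_{\sigma_\Psi}\ }(U_{M_\bullet})_{\sigma_\Psi}\subseteq U_{\sigma_\Psi}\xrightarrow{\ \Theta\ }U^\Psi .$$

It is an injective Hopf algebra map by Proposition 4.1.1, Lemma 3.1.4 and Theorem 5.1.1. On generators,

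$$\Phi(E_i)=g_{\alpha_i}^{-1}E_i=q_iE_i^\Psi,\qquad 
\Phi(F_i)=F_ih_{\alpha_i}=F_i^\Psi,\qquad 
\Phi(K_\gamma)=g_{|\gamma|}^{-1}K_\gamma h_{|\gamma|}=K_{\tau(\gamma)} .$$

The middle formula uses $\beta(\alpha_i,\alpha_i)=0$. These elements generate the image of $\Phi$, which is therefore the algebra of Definition 3.2.3. For the last assertion, take $\Phi\circ\iota_\sigma^{-1}$. ∎

### 5.3. Borel subalgebras and the single torus

In the next two results, $\Psi$ is antisymmetric, $\sigma$ is as in Theorem 5.2.1, and $M_+=M_-=M$.

Let $U_{\mathbf q,M}(\mathfrak b_+)$ be the subalgebra of the MpQUEA generated by the $E_i$ and the $K_\mu$, for $\mu\in M$. Let $U_{\mathbf q,M}(\mathfrak b_-)$ be the one generated by the $F_i$ and the $L_\mu$. For $\omega=0$ we write $U_{q,M}(\mathfrak b_\pm)$. The twisted Borel subalgebras $\hat U^\Psi(\mathfrak b_\pm)\subseteq U^\Psi$ are generated by the $E_i^\Psi,K_{\varpi^+(\mu)}$ and by the $F_i^\Psi,K_{\varpi^-(\mu)}$ respectively.

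**Corollary 5.3.1** (cf. [GG1, Proposition 5.3.2]). *There are Hopf algebra isomorphisms*

$$U_{\mathbf q,M}(\mathfrak b_\pm)\ \cong\ \big(U_{q,M}(\mathfrak b_\pm)\big)_\sigma\ \cong\ \hat U^\Psi(\mathfrak b_\pm).$$

*The composites are given by $E_i\mapsto E_i^\Psi$, $K_\mu\mapsto K_{\varpi^+(\mu)}$ and by $F_i\mapsto F_i^\Psi$, $L_\mu\mapsto K_{-\varpi^-(\mu)}$.*

*Proof.* Restrict $\iota_\sigma$ and $\Phi$. For $\mathfrak b_+$, first apply the Hopf automorphism of the MpQUEA that fixes the $K_\gamma$ and sends $E_i\mapsto q_i^{-1}E_i$, $F_i\mapsto q_iF_i$. ∎

Now write $\psi:=\psi_+=-\psi_-$, and assume $\psi(M)\subseteq M$. Then $\Delta^\Psi$ restricts to $U_{M\times M}$. The QUEA $U_{q,M}(\mathfrak g)$ is the quotient of $U_{M\times M}$ by the ideal generated by the elements $K_{(\mu,-\mu)}-1$, for $\mu\in M$. With the coproduct induced by $\Delta^\Psi$, this quotient is the TwQUEA $U^\Psi_{q,M}(\mathfrak g)$. The image of $K_\gamma$ in it depends only on $\bar\gamma$, and we denote it by $\bar K_{\bar\gamma}$.

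On the multiparameter side, $U_{\mathbf q,M_\bullet}(\mathfrak g)$ is defined as $U_{\mathbf q,M_\bullet}(\mathfrak g_D)/\mathcal I_\Psi$. Here $\mathcal I_\Psi$ is the ideal generated by the elements $K_\mu L_\mu-K_{2\psi\mu}L_{-2\psi\mu}$, with $\mu$ in $M$ or, equivalently, in a basis of $M$.

**Theorem 5.3.2** (cf. [GG1, Theorem 5.3.5]). *The map $\Phi$ induces a Hopf algebra isomorphism $U_{\mathbf q,M_\bullet}(\mathfrak g)\cong U^\Psi_{q,M}(\mathfrak g)$, given by*

$$E_i\mapsto q_i\bar K_{\psi\alpha_i}e_i,\qquad F_i\mapsto\bar K_{\psi\alpha_i}F_i,\qquad 
K_\mu\mapsto\bar K_{\mu+2\psi\mu},\qquad L_\mu\mapsto\bar K_{-\mu+2\psi\mu}.$$

*Equivalently, $U^\Psi_{q,M}(\mathfrak g)$ is isomorphic to the quotient of $(U_{M\times M})_\sigma$ by $\iota_\sigma(\mathcal I_\Psi)$.*

*Proof.* Here $\tau(\gamma)=\gamma+(\psi|\gamma|,\psi|\gamma|)$ preserves $|\gamma|$. So $\tau$ is an automorphism of $M\times M$, with inverse $\gamma\mapsto\gamma-(\psi|\gamma|,\psi|\gamma|)$. The image of $\Phi$ therefore contains every $K_\gamma$ with $\gamma\in M\times M$. It then contains the $e_i$ and $F_i$ too, so it equals $U_{M\times M}$. Finally,

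$$\Phi^{-1}\big(K_{(\mu,-\mu)}\big)=K_{(\mu,-\mu)-(2\psi\mu,\,2\psi\mu)}=K_\mu L_\mu\,\big(K_{2\psi\mu}L_{-2\psi\mu}\big)^{-1}.$$

Thus $\Phi$ carries $\mathcal I_\Psi$ onto the ideal defining $U^\Psi_{q,M}(\mathfrak g)$. The formulas are those of Theorem 5.2.1, read in the quotient. ∎

**Remark 5.3.3.** Theorem 5.1.1 also determines what happens when $\Psi$ is not antisymmetric.

If $\mathrm{id}+\psi_++\psi_-$ is invertible, Theorem 5.2.1 holds with the same proof. The only change is that $F_i\mapsto F_ih_{\alpha_i}=q^{\beta(\alpha_i,\alpha_i)}F_i^\Psi$.

Otherwise, choose $m\ne0$ in the kernel of $\mathrm{id}+\psi_++\psi_-$, scaled so that $\gamma:=(-\psi_+m,\psi_-m)$ lies in $Q\oplus Q$. Then $|\gamma|=m\neq0$, so $K_\gamma\ne1$. But $\tau(\gamma)=0$, so $\Phi(K_\gamma)=1$ and $\Phi$ is not injective. For example, $A=(2)$ and $\Psi=(-1/4)$ give $\Phi(K_\alpha L_\alpha)=1$. So, for doubles, the extension to arbitrary $\Psi$ proposed in [GG1, Remark 5.3.6] requires this invertibility hypothesis.
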